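\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\sic}{\sigma^\infty_c}

\usepackage{hyperref}

\title{A short proof of the forcing theorem\\ for families of Tonelli Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Mandorino's theorem \cite{Man12} on connecting orbits for the polysystem generated by a family of Tonelli Hamiltonians. The proof minimizes one function over finite chains of points, and a dimension count takes the place of the study of minimal sets for a semigroup of Lax-Oleinik operators. As a consequence, the equi-semiconcavity assumption of \cite{Man12} disappears: the theorem holds for every family, in every dimension.
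\end{abstract}

\tableofcontents

\section{Introduction}

For an exact twist map of the cylinder, orbits can drift in the momentum variable unless an invariant circle stops them. This principle is due to Birkhoff \cite{Bir32}, and Mather \cite{Mat91} developed it by variational methods. It has been extended in two directions. Mather \cite{Mat93} and Bernard \cite{Ber02,Ber08} found sufficient conditions for drift for one Tonelli Hamiltonian in any dimension. Moeckel \cite{Moe02} and Le Calvez \cite{LeC07} stayed on the cylinder and considered \emph{polysystems}, where one may choose at each step which of several maps to apply.

\medbreak
Mandorino \cite{Man12} combined the two extensions. Given a family $\F$ of Tonelli Hamiltonians and a cohomology class $c$, he defined a space $R(c)$ of cohomological directions, and proved that near $c$ the polysystem can move in all of them. Motion is understood in the strong sense of Bernard's forcing relation \cite{Ber08}, which produces heteroclinic orbits between Aubry sets and orbits visiting neighborhoods of prescribed Mather sets (see \cite[Section 3]{Man12}). Our purpose is to prove this theorem by a simpler argument, keeping the same space $R(c)$ and the same forcing relation.

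\subsection{Main results}

Let $M$ be a compact connected manifold without boundary and let $\T=\R/\Z$. By a \emph{Tonelli Hamiltonian} we mean a $C^2$ function $H\colon T^*M\times\T\to\R$ with complete flow, superlinear on the fibers and with $\partial_p^2H>0$. Its time-one map is $\phi_H$. Throughout, $\F$ is a non-empty set of Tonelli Hamiltonians.

The relation $\dashv\vdash_{N,\F}$ of mutual forcing in at most $N$ steps is recalled in Definition \ref{def:forcing}, and the set $R(c)$ in Definition \ref{def:R}.

\begin{theorem}\label{thm:intro}
Let $\F$ be arbitrary and let $c\in H^1(M,\R)$. Then $R(c)$ is a vector subspace of $H^1(M,\R)$, and there are a neighborhood $W$ of $c$, a number $\eps>0$ and an integer $N$ such that
\[
c'\ \dashv\vdash_{N,\F}\ c'+r\qquad\text{for all $c'\in W$ and all $r\in R(c)$ with $\|r\|\le\eps$.}
\]
\end{theorem}

This is the main theorem of \cite{Man12} (Theorem 3 there, in the full form of Subsection 5.4), with the hypothesis that $\F$ be equi-semiconcave removed. We also find that, for each $c$, a finite subfamily of $\F$ suffices to realize the forcing (Theorem \ref{thm:main}). No result of \cite{Man12} and no weak KAM theory is used. We quote only textbook properties of semiconcave functions and of the time-one action of a single Hamiltonian.

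\medbreak
Let us say what is borrowed. The underlying mechanism is Mather's \cite{Mat93}: one changes the closed form subtracted from the Lagrangian, at places which minimizers avoid. Bernard \cite{Ber02} showed that the directions gained at different times can be added. Pseudographs, forcing, the differentiation of semiconcave functions at a minimum and the compactness obtained after one Lax-Oleinik step are used here as in \cite{Ber08} and \cite{Man12}. Strings of costs, their concatenation, and the change of form in stages along a string come from \cite{Man12}.

The proof in \cite{Man12} is the only earlier one that we know for families. Ours differs from it in three points.
\begin{itemize}
\item[-] In \cite{Man12}, a string of costs giving all the directions of $R(c)$ at once is found by recurrence. One shows that a semigroup of operators has compact orbits, finds its minimal sets, proves that they are transitive, and rewrites $R(c)$ in terms of them. This is where equi-semiconcavity is needed. We simply take a string whose space of directions has the largest dimension (Proposition \ref{prop:string}).
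\item[-] The link between costs and orbits is carried in \cite{Man12} through minima and compositions by an axiomatic notion of family of costs, and the forcing step is then proved in turn for such families, for their limits and for strings. We expand costs by min-plus distributivity, and prove one forcing lemma (Lemma \ref{lem:basic}).
\item[-] All the properties of the obstruction sets that we need are read from the zeros of one non-negative continuous function (Lemma \ref{lem:excess}).
\end{itemize}

\subsection{Structure of the paper}

Sections \ref{sec:notation} and \ref{sec:action} contain the definitions and the classical facts. The proof occupies Subsections \ref{sub:chains} to \ref{sub:theorem}. Subsection \ref{sub:twist}, which is not part of it, recovers the application to twist maps.

\section{Notation. Pseudographs and the forcing relation}\label{sec:notation}

Let $\Omega$ be the space of smooth closed one-forms on $M$, and let $[\eta]$ be the class of $\eta\in\Omega$. For $X\subseteq M$, the forms whose support does not meet $X$ make up a subspace $X^\bot\subseteq\Omega$, with image $[X^\bot]\subseteq H^1(M,\R)$. We fix a norm on $H^1(M,\R)$ and a linear section $H^1(M,\R)\to\Omega$, through which classes are regarded as forms. Spaces of continuous functions carry the uniform norm.

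\subsection{Semiconcave functions}

Semiconcavity is meant with linear modulus, and its constant is measured in a fixed finite atlas. We use the following standard facts, see \cite{CanSin04} and \cite[Appendix A]{Ber08}. The $C$-semiconcave functions on $M$ are equi-Lipschitz. They are stable under addition of constants, real-valued infima and uniform limits. A semiconcave function has a superdifferential at every point.

We also use \emph{Fermat's rule}: if $f$ and $g$ have superdifferentials $p$ and $q$ at a minimum point $y$ of $f+g$, then both are differentiable at $y$, and $df_y+dg_y=0$. Indeed, in a chart,
\[
-q\cdot h-o(|h|)\le g(y)-g(y+h)\le f(y+h)-f(y)\le p\cdot h+o(|h|),
\]
which gives first $p=-q$ and then the claim.

\subsection{The forcing relation}

For $\eta\in\Omega$ and a semiconcave function $u$, consider the \emph{pseudograph}
\[
\G_{\eta,u}=\{(x,\eta_x+du_x): u\text{ is differentiable at }x\}\subseteq T^*M.
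\]
Let $\p_c$ be the collection of these sets for which $[\eta]=c$. For $X\subseteq T^*M$, let $\phi_\F^m(X)$ be the union of the sets $\phi_{H_m}\circ\dots\circ\phi_{H_1}(X)$ over all $H_1,\dots,H_m\in\F$, with $\phi^0_\F(X)=X$.

\begin{definition}[\cite{Ber08,Man12}]\label{def:forcing}
For two pseudographs, $\G\vdash_{N,\F}\G'$ means that $\G'\subseteq\bigcup_{m=0}^N\phi^m_\F(\G)$. For two classes, $a\vdash_{N,\F}b$ means that each $\G\in\p_a$ satisfies $\G\vdash_{N,\F}\G'$ for some $\G'\in\p_b$. We write $a\dashv\vdash_{N,\F}b$ when $a\vdash_{N,\F}b$ and $b\vdash_{N,\F}a$. If $N$ is omitted, the relation is to hold for some $N$.
\end{definition}

Forcing is transitive, the numbers of steps being added, and it persists when $N$ or $\F$ is enlarged.

\section{Lagrangian action and costs}\label{sec:action}

\subsection{The time-one action}

Let $L$ be the Legendre transform of a Tonelli Hamiltonian $H$. For $\eta\in\Omega$, put
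\[
A_{H,\eta}(y,x)=\min_{\gamma}\int_0^1 \bigl(L(\gamma,\dot\gamma,t)-\eta_\gamma(\dot\gamma)\bigr)\,dt,
\]
where $\gamma$ runs over the absolutely continuous curves from $y$ to $x$.

\begin{proposition}[classical]\label{prop:action}
Fix $H$ and a finite-dimensional subspace $V\subset\Omega$.
\begin{itemize}
\item[(i)] For $\eta$ in a bounded subset of $V$ and $x,y\in M$, the functions $A_{H,\eta}(\cdot,x)$ and $A_{H,\eta}(y,\cdot)$ are semiconcave with a common constant.
\item[(ii)] The map $\eta\mapsto A_{H,\eta}$ is continuous from $V$ to $C(M\times M)$.
\item[(iii)] If both partial differentials of $A_{H,\eta}$ exist at $(y,x)$, then
\[
\phi_H\bigl(y,\eta_y-\partial_1A_{H,\eta}(y,x)\bigr)=\bigl(x,\eta_x+\partial_2A_{H,\eta}(y,x)\bigr).
\]
\end{itemize}
\end{proposition}

For (i) and (iii) see \cite[1.4--1.8 and Appendix B]{Ber08}. There (i) is stated for the image of the section, and other spaces $V$ are covered by the identity $A_{H,\eta+df}(y,x)=A_{H,\eta}(y,x)+f(y)-f(x)$. As for (ii), the function $\eta\mapsto A_{H,\eta}(y,x)$ is finite and concave, hence continuous on $V$, and the Lipschitz bound given by (i) makes the continuity uniform in $(y,x)$.

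\subsection{Costs and Lax-Oleinik operators}

A \emph{cost} is an element of $C(M\times M)$. For costs $A,A'$ and $u\in C(M)$, define
\begin{gather*}
(A'\circ A)(y,x)=\min_z\{A(y,z)+A'(z,x)\},\qquad T_Au(x)=\min_y\{u(y)+A(y,x)\},\\
\I_A(u)=\{y\in M: u(y)+A(y,x)=T_Au(x)\text{ for some }x\in M\}.
\end{gather*}
Both $A'\circ A$ and $T_Au$ are $1$-Lipschitz in each argument, and $T_{A'\circ A}=T_{A'}T_A$.

Let $\sigma_c$ be the set of costs generated from the $A_{H,c}$, $H\in\F$, by three operations: adding a constant, taking the minimum of two costs, and composing. Let $\sic$ be its closure.

The elements of $\sigma_c$ can be written down. For a non-empty word $w=(H_1,\dots,H_m)$ in the alphabet $\F$, put $A_{w,\eta}=A_{H_m,\eta}\circ\dots\circ A_{H_1,\eta}$. We call \emph{polynomial} a non-empty finite list $Q$ of \emph{terms} $(w_k,\lambda_k)$, where $w_k$ is such a word and $\lambda_k\in\R$. Its degree $\deg Q$ is the greatest length of its words, and its value at $\eta\in\Omega$ is the cost
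\[
Q_\eta=\min_k\,(A_{w_k,\eta}+\lambda_k).
\]
Composition distributes over minima and commutes with the addition of constants. Hence the costs $Q_c$ are stable under the three operations, and
\begin{equation}\label{eq:normal}
\sigma_c=\{Q_c: Q\text{ is a polynomial}\}.
\end{equation}
By Proposition \ref{prop:action}(ii), $\eta\mapsto Q_\eta$ is continuous on finite-dimensional subspaces of $\Omega$. By Proposition \ref{prop:action}(i), $T_{Q_\eta}u$ is semiconcave for every $u\in C(M)$: it is an infimum of functions $A_{H,\eta}(y,\cdot)+\mathrm{const}$ involving finitely many $H$.

\subsection{The set $R(c)$}

A \emph{string} is a sequence of costs $s=(A_1,\dots,A_n)$, with $n\ge1$. We write $T_s=T_{A_n}\cdots T_{A_1}$, and we denote by $st$ the string $s$ followed by the string $t$.

\begin{definition}[{\cite[Subsection 5.2]{Man12}}]\label{def:R}
For $u\in C(M)$ and a string $s$, let
\[
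\I_i(u,s)=\I_{A_n\circ\dots\circ A_i}(T_{A_{i-1}}\cdots T_{A_1}u),\qquad R_s(u)=\sum_{i=1}^n\,[\I_i(u,s)^\bot].
\]
For $c\in H^1(M,\R)$, let
\[
R(c)=\bigcap_{u\text{ semiconcave}}\ \ \bigcup_{s\text{ string in }\sic}R_s(u).
\]
\end{definition}

In \cite{Man12} the subspace $R_s(u)$ is written $R_{A_1,\dots,A_n}(\G_{c,u})$. Stated in terms of the function $u$, the definition makes sense for every family $\F$.

\section{The Mather mechanism}

\subsection{Minimizing chains}\label{sub:chains}

Given $u\in C(M)$ and $s=(A_1,\dots,A_n)$, define the \emph{excess} of a chain $(x_0,\dots,x_n)\in M^{n+1}$ by
\[
E_{u,s}(x_0,\dots,x_n)=u(x_0)+\sum_{i=1}^nA_i(x_{i-1},x_i)-T_su(x_n).
\]
By the definition of $T_s$, the excess is non-negative, and every point of $M$ is the endpoint $x_n$ of a chain of zero excess. We call such chains \emph{minimizing}.

\begin{lemma}\label{lem:excess}
\mbox{}
\begin{itemize}
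\item[(i)] $\I_i(u,s)$ is the set of the points $x_{i-1}$ of the minimizing chains.
\item[(ii)] If a compact set $K$ is disjoint from $\I_i(u,s)$, then it is disjoint from $\I_i(u',s')$ for all $(u',s')$ close enough to $(u,s)$ in $C(M)\times C(M\times M)^n$.
\item[(iii)] $R_{st}(u)\supseteq R_s(u)+R_t(T_su)$ for all strings $s,t$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $v=T_{A_{i-1}}\cdots T_{A_1}u$ and $A=A_n\circ\dots\circ A_i$. The least excess of a chain with $x_{i-1}=y$ and $x_n=x$ is $v(y)+A(y,x)-T_Av(x)$. It vanishes for some $x$ exactly when $y\in\I_A(v)$.

(ii) By (i), $E_{u,s}$ is positive on the compact set $\{x_{i-1}\in K\}$. So is $E_{u',s'}$, because $(u,s)\mapsto E_{u,s}\in C(M^{n+1})$ is continuous.

(iii) If $t$ has length $k$, then
\[
E_{u,st}(x_0,\dots,x_{n+k})=E_{u,s}(x_0,\dots,x_n)+E_{T_su,t}(x_n,\dots,x_{n+k}).
\]
When the left side vanishes, so do both terms on the right. By (i), $\I_i(u,st)\subseteq\I_i(u,s)$ for $i\le n$, and $\I_{n+j}(u,st)\subseteq\I_j(T_su,t)$ for $j\le k$. The map $X\mapsto X^\bot$ reverses these inclusions.
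\end{proof}

\begin{proposition}\label{prop:string}
For every semiconcave $u$ there is a string $s$ in $\sigma_c$ such that $R(c)\subseteq R_s(u)$. Moreover, $R(c)$ is a vector subspace.
\end{proposition}

\begin{proof}
First, $\sic$ can be replaced by $\sigma_c$ in Definition \ref{def:R}. Indeed, if $r=\sum_i[\nu_i]$ with $\nu_i\in\I_i(u,s)^\bot$, then Lemma \ref{lem:excess}(ii), applied to the supports of the $\nu_i$, gives $r\in R_{s'}(u)$ for all $s'$ near $s$.

Now choose, among the strings in $\sigma_c$, one string $s=s(u)$ for which $\dim R_s(u)$ is maximal. Let $r\in R(c)$. Since $T_su$ is semiconcave, $r\in R_t(T_su)$ for some string $t$ in $\sigma_c$. By Lemma \ref{lem:excess}(iii), the subspace $R_{st}(u)$ contains both $R_s(u)$ and $r$. By maximality, $r\in R_s(u)$.

Thus $R(c)\subseteq\bigcap_uR_{s(u)}(u)$. The reverse inclusion holds by definition, so $R(c)$ is an intersection of subspaces.
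\end{proof}

\subsection{The basic step}

Minimizing chains lift to orbits of the polysystem, as long as they do not see the changes of the closed form.

\begin{lemma}\label{lem:basic}
Let $Q_1,\dots,Q_n$ be polynomials with letters in $\F'\subseteq\F$, and let $N=\sum_i\deg Q_i$. Let $u$ be semiconcave, let $\eta_0,\dots,\eta_n\in\Omega$, and put $s=(Q_{1,\eta_1},\dots,Q_{n,\eta_n})$. Suppose that
\begin{equation}\label{eq:match}
\eta_i=\eta_{i-1}\quad\text{at every point of }\I_i(u,s),\qquad i=1,\dots,n.
\end{equation}
Then $\G_{\eta_n,T_su}\subseteq\bigcup_{m=1}^N\phi^m_{\F'}(\G_{\eta_0,u})$.
\end{lemma}

\begin{proof}
Let $v=T_su$ be differentiable at $x$, and take a minimizing chain $(x_0,\dots,x_n)$ ending at $x$. For each $i$, select a term $(w_i,\lambda_i)$ of $Q_i$ which attains the minimum $Q_{i,\eta_i}(x_{i-1},x_i)$. Then insert between $x_{i-1}$ and $x_i$ points which attain the minimum defining $A_{w_i,\eta_i}(x_{i-1},x_i)$. We obtain a longer chain $(y_0,\dots,y_m)$, with $1\le m\le N$ and $y_m=x$.

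Let $H_j$ be the $j$-th letter of the word $w_1\cdots w_n$, and let $\theta_j=\eta_i$ if this letter comes from $w_i$. Put $\theta_0=\eta_0$ and $g_j=A_{H_j,\theta_j}$. Then
\begin{equation}\label{eq:theta}
\theta_j=\theta_{j-1}\quad\text{at the point }y_{j-1},\qquad j=1,\dots,m.
\end{equation}
Indeed, if the $j$-th letter is the first one of $w_i$, then $y_{j-1}=x_{i-1}\in\I_i(u,s)$ and \eqref{eq:match} applies. Otherwise $\theta_j$ and $\theta_{j-1}$ are the same form.

The function
\[
(\xi_0,\dots,\xi_m)\longmapsto u(\xi_0)+\sum_{j=1}^mg_j(\xi_{j-1},\xi_j)+\sum_{i=1}^n\lambda_i-v(\xi_m)
\]
is non-negative, since it is at least the excess of the chain obtained by deleting the inserted variables. It vanishes at $(y_0,\dots,y_m)$. Each variable occurs in exactly two of its summands, and both have a superdifferential in that variable at this point. By Fermat's rule in each variable, all the differentials below exist, and there are covectors $q_j\in T^*_{y_j}M$ such that $q_0=du_{y_0}$, $q_m=dv_x$ and
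\[
q_{j-1}=-\partial_1g_j(y_{j-1},y_j),\qquad q_j=\partial_2g_j(y_{j-1},y_j),\qquad j=1,\dots,m.
\]
Let $z_j=(y_j,(\theta_j)_{y_j}+q_j)$. By \eqref{eq:theta} and Proposition \ref{prop:action}(iii), $z_j=\phi_{H_j}(z_{j-1})$. This orbit leads from $z_0\in\G_{\eta_0,u}$ to $z_m=(x,(\eta_n)_x+dv_x)$, which is an arbitrary point of $\G_{\eta_n,v}$.
\end{proof}

With a single letter $H$ and $\eta_0=\eta_1=\eta$, the lemma reduces to the familiar inclusion
\begin{equation}\label{eq:onestep}
\G_{\eta,T_{A_{H,\eta}}u}\subseteq\phi_H(\G_{\eta,u}).
\end{equation}

\subsection{The general theorem}\label{sub:theorem}

\begin{theorem}\label{thm:main}
Let $\F$ be any family of Tonelli Hamiltonians and let $c\in H^1(M,\R)$. There are $\delta>0$, $N\in\N$ and a finite subfamily $\F'\subseteq\F$ such that $a\vdash_{N,\F'}b$ whenever
\begin{equation}\label{eq:pair}
\|a-c\|<\delta,\qquad\|b-c\|<\delta,\qquad b-a\in R(c).
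\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1. For every semiconcave $u$ there are $\delta_u>0$, $N_u\in\N$ and a finite $\F_u\subseteq\F$ with the following property. If $a,b$ satisfy \eqref{eq:pair} with $\delta=\delta_u$, and if $u'$ is semiconcave with $\|u'-u\|_\infty<\delta_u$, then $\G_{a,u'}\vdash_{N_u,\F_u}\G'$ for some $\G'\in\p_b$.}

By Proposition \ref{prop:string} and \eqref{eq:normal}, we have $R(c)\subseteq R_s(u)$ for a string $s=(Q_{1,c},\dots,Q_{n,c})$. Let $N_u=\sum_i\deg Q_i$ and let $\F_u$ be the set of letters of the $Q_i$. Decompose each vector of a basis of $R(c)$ according to the sum defining $R_s(u)$. This gives linear maps
\[
\nu_i\colon R(c)\to\I_i(u,s)^\bot\qquad\text{with}\qquad[\nu_1(r)+\dots+\nu_n(r)]=r.
\]
Since the basis is finite, all the forms $\nu_i(r)$ are supported in one compact set $K_i$ disjoint from $\I_i(u,s)$. Put
\[
\eta_0=a,\qquad\eta_i=\eta_{i-1}+\nu_i(b-a),\qquad s'=(Q_{1,\eta_1},\dots,Q_{n,\eta_n}).
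\]
As $a$ and $b$ tend to $c$, the forms $\eta_i$ tend to $c$ inside a fixed finite-dimensional subspace of $\Omega$, so $s'$ tends to $s$. By Lemma \ref{lem:excess}(ii), if $\delta_u$ is small enough, then $\I_i(u',s')\cap K_i=\emptyset$ for all $i$. Hence \eqref{eq:match} holds for $(u',s')$. As $[\eta_n]=b$, Lemma \ref{lem:basic} gives the claim with $\G'=\G_{\eta_n,T_{s'}u'}$.

\medbreak
\emph{Step 2. The constants can be chosen independently of the pseudograph.}

Fix $H_0\in\F$. By Proposition \ref{prop:action}(i) there is a $C$ such that $T_{A_{H_0,a}}f$ is $C$-semiconcave for all $f\in C(M)$ and $\|a-c\|\le1$. The set $\K$ of $C$-semiconcave functions with minimum $0$ is compact, by the Arzel\`a-Ascoli theorem. Cover it by finitely many open balls with centers $u_k\in\K$ and radii $\delta_{u_k}$, and put
\[
\delta=\min\{1,\min_k\delta_{u_k}\},\qquad N=1+\max_kN_{u_k},\qquad\F'=\{H_0\}\cup\bigcup_k\F_{u_k}.
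\]
Let $a,b$ satisfy \eqref{eq:pair}. Any element of $\p_a$ can be written $\G_{a,f}$ with $f$ semiconcave. Up to a constant, $T_{A_{H_0,a}}f$ is a function $u'\in\K$, which lies in one of the balls. By \eqref{eq:onestep} and Step 1,
\[
\G_{a,f}\ \vdash_{1,\F'}\ \G_{a,u'}\ \vdash_{N-1,\F'}\ \G'\qquad\text{for some }\G'\in\p_b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
The set $R(c)$ is a subspace by Proposition \ref{prop:string}, so \eqref{eq:pair} is symmetric in $a$ and $b$. Apply Theorem \ref{thm:main}, take $\eps=\delta/2$, and let $W$ be the open ball of radius $\delta/2$ about $c$.
\end{proof}

\subsection{Application to twist maps}\label{sub:twist}

Let $M=\T$, and identify $c\in\R$ with the form $c\,dx$. The following criterion is obtained in \cite[Subsection 5.4]{Man12}, for equi-semiconcave families, by means of Peierls barriers. It too has a direct proof.

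\begin{proposition}\label{prop:twist}
If $R(c)=\{0\}$, then there is a Lipschitz function $\T\to\R$ of mean $c$ whose graph is invariant under every $\phi_H$, $H\in\F$.
\end{proposition}

\begin{proof}
Each $R_s(u)$ is $\{0\}$ or $\R$, so there is a semiconcave $u$ with $R_s(u)=\{0\}$ for all strings $s$ in $\sigma_c$. A proper compact subset of $\T$ misses the support of some form with non-zero integral. Hence all the sets $\I_i(u,s)$ equal $\T$.

Let $A\in\sigma_c$, $H\in\F$ and $v=T_Au$. For $s=(A,A_{H,c})$, the equality $\I_2(u,s)=\T$ reads
\[
-v(y)=\min_x\,\{A_{H,c}(y,x)-T_{A_{H,c}}v(x)\}\qquad\text{for all }y.
\]
Thus $v$ and $-v$ are both semiconcave, which implies that $v$ is $C^{1,1}$ (see \cite{CanSin04}).

Given $A,A'\in\sigma_c$ and $x\in\T$, choose $\lambda$ with $T_Au(x)=T_{A'}u(x)+\lambda$. The function $\min\{T_Au,T_{A'}u+\lambda\}=T_{\min\{A,A'+\lambda\}}u$ is differentiable by the previous paragraph, and this forces $T_Au$ and $T_{A'}u$ to have the same derivative at $x$. Therefore the Lipschitz graph $\Gamma=\G_{c,T_Au}$ does not depend on $A\in\sigma_c$. By \eqref{eq:onestep}, $\Gamma\subseteq\phi_H(\Gamma)$ for every $H\in\F$. Both sets are homeomorphic to a circle, so they are equal.
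\end{proof}

We recover the drift statement of \cite[Corollary 4]{Man12}, akin to the results of \cite{Moe02,LeC07}.

\begin{corollary}
Suppose that the maps $\phi_H$, $H\in\F$, have no common invariant Lipschitz graph with mean in $[a,b]$. Then any two classes in $[a,b]$ force each other, and some finite orbit of the polysystem goes from $\T\times\{a\}$ to $\T\times\{b\}$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:twist} and Theorem \ref{thm:intro}, the equivalence classes of $\dashv\vdash_\F$ are relatively open in $[a,b]$, so there is only one. In particular $\G_{a,0}\vdash_\F\G_{b,v}$ for some semiconcave $v$. If $x$ is a minimum point of $v$, then $(x,b)\in\G_{b,v}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ber02}
P.~Bernard, \emph{Connecting orbits of time dependent Lagrangian systems}, Ann. Inst. Fourier (Grenoble) \textbf{52} (2002), 1533--1568.

\bibitem{Ber08}
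P.~Bernard, \emph{The dynamics of pseudographs in convex Hamiltonian systems}, J. Amer. Math. Soc. \textbf{21} (2008), 615--669.

\bibitem{Bir32}
G.~D.~Birkhoff, \emph{Sur l'existence de r\'egions d'instabilit\'e en dynamique}, Ann. Inst. H. Poincar\'e \textbf{2} (1932), 369--386.

\bibitem{CanSin04}
P.~Cannarsa and C.~Sinestrari, \emph{Semiconcave Functions, Hamilton-Jacobi Equations, and Optimal Control}, Birkh\"auser, Boston, 2004.

\bibitem{LeC07}
P.~Le~Calvez, \emph{Drift orbits for families of twist maps of the annulus}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 869--879.

\bibitem{Man12}
V.~Mandorino, \emph{Connecting orbits for families of Tonelli Hamiltonians}, arXiv:1107.4678.

\bibitem{Mat91}
J.~N.~Mather, \emph{Variational construction of orbits of twist diffeomorphisms}, J. Amer. Math. Soc. \textbf{4} (1991), 207--263.

\bibitem{Mat93}
J.~N.~Mather, \emph{Variational construction of connecting orbits}, Ann. Inst. Fourier (Grenoble) \textbf{43} (1993), 1349--1386.

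\bibitem{Moe02}
R.~Moeckel, \emph{Generic drift on Cantor sets of annuli}, in Celestial Mechanics, Contemp. Math. \textbf{292}, Amer. Math. Soc., 2002, 163--171.

\end{thebibliography}

\end{document}
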